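\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Main Theorem}

\newcommand\PG{\mathrm{PG}}
\newcommand\mO{\mathrm{O}}
\newcommand\fq{\mathbb{F}_q}
\newcommand\fp{\mathbb{F}_p}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\mathbb{K}}
\newcommand\eps{\varepsilon}

\title{On the classification of flock ovoids of $Q^+(5,p)$\\ beyond the Weil range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flock of the quadratic cone of $\PG(3,q)$ gives an ovoid of $Q^+(5,q)$, a translation plane and a generalized quadrangle. It is described by two univariate polynomials $g$ and $f$. Estimates of Weil type restrict these polynomials when their degrees are below $\sqrt q$, and give no information beyond that point. For $q=p$ prime we reach degrees linear in $p$: there is an absolute constant $c>0$ such that every flock with $\deg g\leq cp$ is linear, Fisher--Thas--Walker or Kantor--Payne. No assumption is made on $f$. Every flock of prime order has $\deg g<p/2$, so the range is best possible up to the value of $c$. The proof finds a long gap in a power series over $\fp$ and turns it into a solution of a linear differential equation over $\CC$, which is then shown not to exist.
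\end{abstract}

\section{Introduction}\label{Sec:Intro}

Throughout, $p$ is a prime and $\fq$ is the field with $q=p^\ell$ elements. We write the Klein quadric of $\PG(5,q)$ as
\[Q^+(5,q):\ X_0X_5+X_1X_4+X_2X_3=0.\]

\begin{definition}
An {\em ovoid} of $Q^+(5,q)$ is a set of points of the quadric that meets each of its planes exactly once. A {\em flock} of a quadratic cone of $\PG(3,q)$ is a set of $q$ planes that partition the cone, minus its vertex, into conics.
\end{definition}

In suitable coordinates an ovoid has the form
\[\mO_5(f_1,f_2)=\{(1,x,y,f_1,f_2,-xf_2-yf_1)\}_{x,y\in\fq}\cup\{(0,0,0,0,0,1)\},\]
where $f_i=f_i(x,y)$ are polynomials. In the same way, a flock of the cone $X_1^2=X_0X_2$ can be written as the set of planes
\[xX_0+g(x)X_1+f(x)X_2+X_3=0,\qquad x\in\fq,\]
where $g,f\in\fq[X]$ have degree less than $q$ and $g(0)=f(0)=0$. By the construction of Thas and Walker \cite{FT,Wal}, these planes form a flock precisely when
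\[\mO(g,f):=\mO_5\big(Y+g(X),f(X)\big)\]
is an ovoid. We call it a {\em flock ovoid}, and we put
\[d_1=\max\{1,\deg g\},\qquad d_2=\deg f.\]
Flocks also give generalized quadrangles of order $(q^2,q)$; see \cite{Kan,Tha,GJ}.

Two pairs $(g,f)$ will be called {\em equivalent} if they are related by a sequence of the following replacements, where $\lambda\in\fq$ and $\mu\in\fq^*$:
\[\big(g(X+\lambda)-g(\lambda),\,f(X+\lambda)-f(\lambda)\big),\qquad (g+2\lambda X,\,f+\lambda g+\lambda^2X),\qquad(\mu g,\,\mu^2f).\]
Each of them comes from a collineation preserving the quadric. Table \ref{Table1} lists three well-known families in odd characteristic; there $n$ is a non-square of $\fq$.

\begin{table}[ht]
\caption{Three families of flock ovoids of $Q^+(5,q)$, $q$ odd.}\label{Table1}
\begin{center}
\begin{tabular}{||c c c c||}
\hline
Name & $g(X)$ & $f(X)$ & Restrictions\\
\hline\hline
{\em Elliptic quadric (linear flock)} & $0$ & $-nX$ & none\\
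\hline
{\em Fisher--Thas--Walker} & $X^2$ & $X^3/3$ & $q\equiv2$ mod $3$\\
\hline
{\em Kantor--Payne} & $X^3$ & $X^5/5$ & $q\equiv\pm2$ mod $5$\\
\hline
\end{tabular}
\end{center}
\end{table}

The earlier results closest to ours are the following.
\begin{itemize}
\item Bartoli, Durante and Grimaldi \cite{BDG} study the ovoids with $f_1=Y+g(X)$ whose degree $d$ satisfies $q>6.3(d+1)^{13/3}$. They prove that these are flock ovoids and they restrict the pair $(d_1,d_2)$ to a list of cases. Ovoids of $Q(4,q)$ and $Q^+(7,q)$ are treated by the same approach in \cite{BD,BDGT}.
\item Bader, Ghinelli and Penttila \cite{BGP1,BGP2} obtain non-existence and uniqueness results when $g$ and $f$ are monomials.
\item Ball, Govaerts and Storme \cite{BGS} prove that over a prime field every ovoid of $Q(4,p)$ is an elliptic quadric. This covers the case $f_1=Y$.
\end{itemize}

The method of \cite{BD,BDG,BDGT} counts points on a hypersurface. Even the sharpest estimate of this kind, Weil's bound for curves, is trivial once the degree exceeds $\sqrt q$. On the other hand, gaps of linear size are known for functions on $\fp$ that determine few directions \cite{Red,Gacs}. We prove that the degree of a flock has such a gap, and we determine the flocks below it.

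\begin{theorem*}
There is an absolute constant $c>0$ with the following property. Let $\mO(g,f)$ be an ovoid of $Q^+(5,p)$, $p$ prime, and suppose that $d_1\leq cp$. Then $(g,f)$ is equivalent to one of the following pairs:
\begin{enumerate}
\item $(0,-nX)$, with $n$ a non-square;
\item $(X^2,X^3/3)$, with $p\equiv2\pmod3$;
\item $(X^3,X^5/5)$, with $p\equiv\pm2\pmod5$.
\end{enumerate}
For $q=p^\ell$ with $\ell>1$, every flock ovoid with $\max\{d_1,d_2\}\leq cp$ is likewise given by a pair equivalent to one in Table \ref{Table1}.
\end{theorem*}

\begin{remark}
The range is optimal up to the constant. By Proposition \ref{Prop:degrees}, every flock of odd prime order has $d_1\leq(p-1)/2$. The Fisher flocks \cite{FT} exist for every odd $p$, are not linear, and have $(p-1)/2$ planes through a line, so they are not in the three families when $p>7$. Hence $c<1/2$. The theorem says that a flock of odd prime order outside the three families has $cp<d_1<p/2$ in every coordinate system.

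Our proof uses compactness and does not give a value for $c$. It does not treat ovoids that do not come from flocks. The statement for $\ell>1$ lies inside the Weil range and is only a by-product.
\end{remark}

The proof runs as follows. In Section \ref{Sec:Link} we define a power series $\rho$, which will be built from $d_1$ and the two leading coefficients of $g$ and $f$. In Section \ref{Sec:General} we show that $\rho$ has two consecutive non-zero terms whose exponents $M$ and $N$ satisfy $2M<N<p$. Since $N>2M$, the tail of $\rho$ that starts at $N$ solves, to high order, the linearization of every {\em quadratic} differential equation satisfied by $\rho$. Section \ref{Sec:Zero} describes the solutions of these linearized equations over $\CC$. Section \ref{Sec:Large} deduces that $d_1$ is either bounded or of size comparable with $p$. The bounded case is settled in Section \ref{Sec:Small}.

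\section{Link between flock ovoids and power series}\label{Sec:Link}

The following criterion is standard.

\begin{lemma}\label{Lemma:criterion}
The set $\mO(g,f)$ is an ovoid if and only if $f$ and all the polynomials $X+sg+s^2f$, $s\in\fq$, permute $\fq$. For $q$ odd, this holds if and only if
\[\Delta(X_1,X_2):=\big(g(X_1)-g(X_2)\big)^2-4(X_1-X_2)\big(f(X_1)-f(X_2)\big)\]
takes a non-square value at every pair of distinct elements of $\fq$.
\end{lemma}
\begin{proof}
The points with parameters $(x_1,y_1)\neq(x_2,y_2)$ are non-collinear on the quadric exactly when
\[(y_1-y_2)^2+(y_1-y_2)\big(g(x_1)-g(x_2)\big)+(x_1-x_2)\big(f(x_1)-f(x_2)\big)\neq0.\]
This is automatic if $x_1=x_2$. Otherwise write $y_1-y_2=\sigma(x_1-x_2)$. The condition then says that $\sigma^2X+\sigma g+f$ takes different values at $x_1$ and $x_2$. Finally, $\Delta$ is the discriminant of the left-hand side with respect to $y_1-y_2$.
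\end{proof}

Let $\KK$ be a field and $a,b\in\KK$. Let $e$ be an integer or, if $\KK$ has characteristic zero, any element of $\KK$. We define
\begin{equation}\label{Eq:data}
h=1+aY+bY^2,\qquad \kappa=h+eYh',\qquad \rho=\frac1\kappa,\qquad\theta=\frac{Yh}{\kappa}\,\frac{d}{dY}.
\end{equation}
Thus $\kappa=1+(e+1)aY+(2e+1)bY^2$, and $\theta$ is a derivation of $\KK(Y)$. The series $T=Yh^e$ is a local parameter at $Y=0$, and $\theta T=T$. Hence $\theta=T\,d/dT$ on $\KK((Y))=\KK((T))$. We write
\[\rho=\sum_{j\geq0}\rho_jT^j.\]
Since $dT/T=\kappa\,dY/(Yh)$, the invariance of residues gives the Lagrange formula
\begin{equation}\label{Eq:Lagrange}
\rho_j=\mathrm{Res}\ \rho\,T^{-j}\frac{dT}{T}=[Y^j]\,h^{-ej-1},
\end{equation}
where $[Y^j]$ extracts the coefficient of $Y^j$.

\begin{definition}
For $R=\sum R_{ij}Z_1^iZ_2^j\in\KK[Z_1,Z_2]$ put $R[\varphi,\chi]=\sum R_{ij}\,(\theta^i\varphi)(\theta^j\chi)$. We call $R$ a {\em quadratic relation} of $\rho$ if $R[\rho,\rho]=0$. Its {\em linearization} is the operator $L_R\in\KK(Y)[\theta]$ given by
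\[L_R\,\eps=R[\rho,\eps]+R[\eps,\rho].\]
\end{definition}

We shall use four classical results.

\begin{theorem}[Weil; see {\cite[Theorem 5.41]{LN}}]\label{Th:Weil}
Let $q$ be odd and let $B\in\fq[X]$ be squarefree of degree $k\geq1$. Then the sum of the quadratic characters of the values $B(x)$, $x\in\fq$, has absolute value at most $(k-1)\sqrt q$.
\end{theorem}

\begin{lemma}[Ax, Rosenlicht \cite{Ax,Ros}]\label{Lemma:Ax}
Let $F$ be a field containing $\CC$, let $v_1,\dots,v_k\in F^*$, and let $\gamma_1,\dots,\gamma_k\in\CC$ be linearly independent over $\QQ$. If $\sum\gamma_j\,dv_j/v_j=0$ in $\Omega_{F/\CC}$, then every $v_j$ lies in $\CC$.
\end{lemma}

\begin{theorem}[Hukuhara--Turrittin; see {\cite[Chapter 3]{PS}}]\label{Th:HT}
A linear differential operator of order $n$ whose coefficients are complex Puiseux series in $u$ has $n$ formal solutions, linearly independent over $\CC$, of the form
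\[\exp(P)\,u^\sigma\sum_{l=0}^{l_0}\varphi_l\,(\log u)^l,\qquad P\in u^{-1/k}\CC[u^{-1/k}],\quad\sigma\in\CC,\quad\varphi_l\in\CC((u^{1/k})),\]
for some integer $k\geq1$.
\end{theorem}

\begin{theorem}[Carlson; see {\cite[Section 5.8]{Tit}}]\label{Th:Carlson}
A holomorphic function of polynomial growth on a right half-plane that vanishes at all large integers is zero.
\end{theorem}

\section{General results}\label{Sec:General}

In this section $q=p$ is an odd prime and $\mO(g,f)$ is an ovoid. We start from Hermite's power sums, viewed as polynomials in the parameter $s$. Sziklai \cite{Szi} used this device for partial flocks.

\begin{lemma}\label{Lemma:sums}
Let $0\leq k\leq p-2$ and $2k-p<j<p$. Then the coefficient of $s^j$ in
\[S_k(s)=\sum_{x\in\fp}\big(x+sg(x)+s^2f(x)\big)^k\]
is zero.
\end{lemma}
\begin{proof}
By Lemma \ref{Lemma:criterion}, $S_k$ vanishes on $\fp$ and its coefficient of $s^{2k}$ is zero. So $S_k=s^pW-sW$, where $W=0$ or $\deg W\leq2k-1-p$.
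\end{proof}

\begin{lemma}\label{Lemma:leading}
Let $e>0$ be such that $2e\in\ZZ$, $d_1\leq e+1$ and $d_2\leq2e+1$. Let $a$ be the coefficient of $X^{e+1}$ in $g$, with $a=0$ if $e\notin\ZZ$, and let $b$ be the coefficient of $X^{2e+1}$ in $f$. Then
\[[Y^j]\,(1+aY+bY^2)^{p-1-ej}=0\]
for every integer $j<p$ such that $ej\in\ZZ$ and $\dfrac{p-1}{2e+1}\leq j\leq\dfrac{p-1}{e}$.
\end{lemma}
\begin{proof}
Put $k=p-1-ej$. Then $0\leq k\leq p-2$ and $2k-p<j$. The coefficient of $s^j$ in $(X+sg+s^2f)^k$ is a polynomial in $X$ of degree at most $k+ej=p-1$, and its coefficient of $X^{p-1}$ is $[Y^j](1+aY+bY^2)^k$. The sum of this polynomial over $\fp$ is minus that coefficient. Now apply Lemma \ref{Lemma:sums}.
\end{proof}

The relation $d_2=2d_1-1$ is one of the cases found in \cite{BDG}. Over a prime field it holds with no restriction on the degrees.

\begin{proposition}\label{Prop:degrees}
We have $d_1\leq(p-1)/2$ and $d_2=2d_1-1$.
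\end{proposition}
\begin{proof}
Lemma \ref{Lemma:sums} with $j=1$ gives $\sum_xx^{k-1}g(x)=0$ for $1\leq k\leq(p-1)/2$. So the coefficient of $X^{p-k}$ in $g$ is zero for these $k$, and $d_1\leq(p-1)/2$.

Suppose that $d_2>2d_1-1$. Take $e=(d_2-1)/2$, so that $a=0$ and $b\neq0$. Let $i=\lfloor(p-1)/d_2\rfloor\geq1$ and $j=2i$. Then $j<p$, $ej\leq p-1$ and $(2e+1)j\geq(i+1)d_2>p-1$. Lemma \ref{Lemma:leading} gives $\binom{p-1-ej}{i}b^i=0$. This is impossible, since $i\leq p-1-ej<p$.

Suppose that $d_2<2d_1-1$. As $d_2\geq1$, we have $d_1\geq2$. Take $e=d_1-1$, so that $a\neq0$ and $b=0$. Let $j=\lfloor(p-1)/d_1\rfloor\geq2$. Then $(2e+1)j\geq(j+1)d_1>p-1$, and Lemma \ref{Lemma:leading} gives $\binom{p-1-ej}{j}a^j=0$. This is impossible, since $j\leq p-1-ej<p$.
\end{proof}

\begin{proposition}\label{Prop:gap}
Suppose that $4\leq d_1\leq p/6$. Let $e=d_1-1$, let $a$ and $b$ be the leading coefficients of $g$ and $f$, and define $\rho\in\fp[[T]]$ by \eqref{Eq:data}. Then $ab(a^2-4b)\neq0$, and there are positive integers $M,N$ such that
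\[2M<\frac{p-1}{e}<N<p,\qquad\rho_N\neq0,\qquad\rho_j=0\ \textrm{ for }M<j<N.\]
\end{proposition}
\begin{proof}
By Proposition \ref{Prop:degrees} we have $d_2=2e+1$, so Lemma \ref{Lemma:leading} applies to $e,a,b$. Suppose that $a^2=4b$, that is, $h=(1+aY/2)^2$. Take $j=\lfloor2(p-1)/(2e+1)\rfloor$ and $k=p-1-ej$. The lemma gives $\binom{2k}{j}=0$ in $\fp$. But $j\leq2k<j+2e+1<2p/3+p/3$, a contradiction.

Since $h^p\equiv1\pmod{Y^p}$, Lemma \ref{Lemma:leading} and \eqref{Eq:Lagrange} show that
\[\rho_j=0\qquad\textrm{for}\quad\frac{p-1}{2e+1}\leq j\leq\frac{p-1}{e}.\]
Let $M$ be the largest index below $(p-1)/(2e+1)$ with $\rho_M\neq0$. We have $M\geq1$, because $\rho_1=-(e+1)a\neq0$. Let $N$ be the next index with $\rho_N\neq0$, or $N=\infty$ if there is none. It remains to prove that $N<p$.

The polynomial $\kappa$ has degree $2$, and it is coprime to $Yh$ because $h$ is separable. So the function $\psi=\theta\rho/\rho=-Yh\kappa'/\kappa^2$, of degree at most $4$, has a pole at every pole of $\rho$. Hence $\rho$ is integral over $\fp[\psi]$. Its minimal polynomial is monic of some degree $k\leq4$ in $\rho$, and its degree in $\psi$ is $[\fp(\rho,\psi):\fp(\rho)]\leq2$. Multiplying it by $\rho^2$ we obtain
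\[\rho^{k+2}+P(\rho,\theta\rho)=0,\]
where $P$ is a polynomial of total degree at most $k+1$. Replace $\rho$ by $\sum_{j\leq M}\rho_jT^j$ in the left-hand side. The result is a polynomial in $T$ of degree exactly $(k+2)M$, and it is divisible by $T^N$. Therefore $N\leq6M$, and $6M<p$ since $2e+1\geq7$.
\end{proof}

\section{Small $d_1$}\label{Sec:Small}

Here we follow \cite{BDG} in asking when $\Delta$ is a square, and we carry the analysis through to the coefficients.

\begin{proposition}\label{Prop:small}
Let $\mO(g,f)$ be an ovoid of $Q^+(5,q)$, $q=p^\ell$, and let $d=\max\{d_1,d_2\}$. If $p>2d$ and $q>4d^2$, then $(g,f)$ is equivalent to a pair in Table \ref{Table1}.
\end{proposition}
\begin{proof}
Write $\Delta=A^2B$ in $\fq[X_1,X_2]$ with $B$ squarefree, and suppose that $B$ involves $X_1$. Since $\deg B\leq2d<p$, the resultant of $B$ and $\partial B/\partial X_1$ with respect to $X_1$ is a non-zero polynomial of degree less than $q$. So $B(X_1,x_2)$ is squarefree and non-constant for some $x_2\in\fq$. By Lemma \ref{Lemma:criterion} it takes non-square values at $q-1$ points. Theorem \ref{Th:Weil} gives $q-2\leq(2d-1)\sqrt q$, a contradiction. By symmetry $B$ does not involve $X_2$ either. Hence
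\[\Delta=nA^2,\qquad n\textrm{ a non-square of }\fq.\]

Consider the homogeneous part of $\Delta$ of highest degree. If $2d_1>d_2+1$, its coefficient of $X_1^{2d_1}$ is a non-zero square of $\fq$. If $2d_1<d_2+1$, it is a scalar multiple of $(X_1-X_2)(X_1^{d_2}-X_2^{d_2})$, which has a simple factor. Both are impossible, so $d_2=2d_1-1$. If $d_1=1$ we may assume that $g=0$, and we get the first row of the table.

Now let $m=d_1\geq2$. We may assume that $g$ is monic. Let $b$ be the leading coefficient of $f$. The highest homogeneous part of $\Delta$, evaluated at $(Z,1)$, is
\[H(Z)=(1-4b)Z^{2m}+4bZ^{2m-1}-2Z^m+4bZ+(1-4b).\]
It has no simple root, so $1-4b\neq0$. Put $X_1=U+V$ and $X_2=U-V$.

\begin{enumerate}
\item $m=2$. We may assume that $g=X^2$. Then
\[\Delta/(4V^2)=4U^2-4f'(U)-4bV^2.\]
This is a constant times a square only if $f'(U)=U^2$. So $f=X^3/3$ and $-3$ is a non-square, that is, $q\equiv2\pmod3$.

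\item $m=3$. We may assume that $g=X^3$. Then
\[\Delta/(4V^2)=(1-4b)V^4+\big(6U^2-\tfrac23f'''(U)\big)V^2+9U^4-4f'(U).\]
A square root of this polynomial has degree $2$ in $V$ and is even in $V$. Therefore
\[\big(3U^2-\tfrac13f'''(U)\big)^2=(1-4b)\big(9U^4-4f'(U)\big).\]
Write $f=bX^5+b_4X^4+\dots+b_1X$. The coefficients of $U^4,U^3,U^2,U,1$ give in turn $b=1/5$, $96b_4=0$, $32b_3=0$, $b_2=0$ and $b_1=0$. So $f=X^5/5$ and $\Delta/(4V^2)=(V^2-5U^2)^2/5$. Thus $5$ is a non-square, that is, $q\equiv\pm2\pmod5$.

\item $m\geq4$. Write $H=(1-4b)G^2$, where $G=\sum_{j\leq m}G_jZ^j$ and $G_0=1$, and put $\gamma=4b/(1-4b)$. Since $G^2\equiv1+\gamma Z\pmod{Z^m}$ and $2m<p$, we have $G_j=\binom{1/2}{j}\gamma^j\neq0$ for $j<m$. So
\[t_j:=\frac{G_{j+1}}{G_j}=\frac{1-2j}{2j+2}\,\gamma,\qquad0\leq j\leq m-2.\]
As $H$ is palindromic, $Z^mG(1/Z)=\pm G(Z)$. Hence $t_1t_{m-2}=t_2t_{m-3}=1$. The first of these equalities reads $(2m-1)(m-4)=0$ in $\fq$, so $m=4$. Then $\gamma^2=8$, and the sign above is $+$ because $G_2\neq0$. From $H(1)=0$ we get
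\[0=G(1)=2+\gamma-\gamma^2/8=1+\gamma.\]
Thus $8=1$ in $\fq$, contrary to $p>2m$.\qedhere
\end{enumerate}
\end{proof}

\section{Characteristic zero}\label{Sec:Zero}

In this section the objects in \eqref{Eq:data} are defined over $\CC$, with
\[ab(a^2-4b)\neq0,\qquad e\notin\QQ.\]
We write $\NN=\{0,1,2,\dots\}$.

\begin{theorem}\label{Th:rigid}
Let $\eps=T^\nu\sum_{l\geq0}\eps_lT^l$, where $\nu,\eps_l\in\CC$ and $\eps_0\neq0$. If $L_R\,\eps=0$ for every quadratic relation $R$ of $\rho$, then $\nu\in\NN$.
\end{theorem}

The left ideal of $\CC(Y)[\theta]$ generated by the operators $L_R$ is principal. Let $L$ be a generator; for the moment $L$ may be zero. By a {\em solution} we mean a solution of $L$, that is, of all the $L_R$. We shall determine the solutions at a root of $\kappa$.

\subsection*{Expansions at the roots of $\kappa$}

The polynomial $\kappa$ has degree $2$ and is coprime to $Yh$. If it has two roots $\eta_1,\eta_2$, put $r=2$ and let $i$ run over $\{1,2\}$. If it has a double root $\eta_1$, put $r=3$ and let $i=1$. The function $u=\int_{\eta_i}^Y\kappa\,dY/(Yh)$ vanishes to order $r$ at $\eta_i$. Its inverse is a series $y_i\in\CC[[u^{1/r}]]$, with a non-zero term in $u^{1/r}$, which satisfies
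\begin{equation}\label{Eq:ode}
y'=y\,h(y)/\kappa(y).
\end{equation}
The substitution $Y\mapsto y_i$ embeds $\CC(Y)$ in $\CC((u^{1/r}))$ and turns $\theta$ into $\partial=d/du$. The leading exponent of $\rho(y_i)$ is $1/r-1$. So we can write
\[\rho(y_i)=B_i+\sum_{t=1}^{r-1}\rho_{it},\qquad B_i\in\CC[[u]],\quad\rho_{it}\in u^{t/r}\CC((u)).\]
The order of the pole of $\theta^j\rho$ at $\eta_i$ increases strictly with $j$. In particular $P(\theta)\rho$ has a pole at $\eta_i$ for every non-zero polynomial $P$.

Let $\mathcal Z$ be the set of series obtained from the $y_i$ by replacing $u^{1/r}$ with $\zeta u^{1/r}$, where $\zeta^r=1$. They are distinct non-constant solutions of \eqref{Eq:ode}. The first assertion below belongs to the theory of autonomous equations developed in \cite{HI,NPT}. We give a direct proof, by the method of Ax and Rosenlicht.

\begin{lemma}\label{Lemma:independent}
The elements of $\mathcal Z$ are algebraically independent over $\CC$. The series $B_i$ and $\rho_{it}$, taken together, are linearly independent over $\CC[\partial]$.
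\end{lemma}
\begin{proof}
Let $z_1,\dots,z_k$ be a minimal algebraically dependent subset of $\mathcal Z$, so that $k\geq2$, and let $F=\CC(z_1,\dots,z_k)$. In $\Omega_{F/\CC}$ put
\[\omega_j=\frac{dz_j}{z_j}+e\,\frac{dh(z_j)}{h(z_j)}.\]
By minimality there is a unique relation $\sum\gamma_j\omega_j=0$ with $\gamma_j\in F$ and $\gamma_1=1$. All the $\gamma_j$ are non-zero, and every other relation is a multiple of this one. The forms $\omega_j$ are closed and take the value $1$ on $\partial$, so the Lie derivative along $\partial$ kills them. Uniqueness then gives $\gamma_j'=0$, that is, $\gamma_j\in\CC$.

Choose a $\QQ$-linear map $\pi:\CC\to\QQ$ with $\pi(1)=0$ and $\pi(e)=1$. Expand the numbers $\gamma_j$ and $e\gamma_j$ in a $\ZZ$-basis of the group they generate. Lemma \ref{Lemma:Ax} shows that the relation remains true when $\pi$ is applied to these numbers. With $w=Yh'/h$, this gives
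\[\sum_j\frac{\pi(\gamma_j)+\pi(e\gamma_j)\,w(z_j)}{1+e\,w(z_j)}\;\omega_j=0.\]
The two relations are proportional. Hence the non-constant element $w(z_1)/(1+ew(z_1))$ of $\CC(z_1)$ lies in $\CC(z_2)$, and so $k=2$. Evaluating on $\partial$ gives $\gamma_2=-1$. By Lemma \ref{Lemma:Ax}, both $z_2/z_1$ and $h(z_2)/h(z_1)$ are constant. Since $h(0)=1$ and $a\neq0$, this forces $z_1=z_2$, a contradiction.

As $P(\theta)\rho$ is non-constant for $P\neq0$, the series $\rho(z)$, $z\in\mathcal Z$, are linearly independent over $\CC[\partial]$. They are obtained from the $B_i$ and $\rho_{it}$ by an invertible constant matrix.
\end{proof}

From now on $\CC(Y)$ is embedded through $y_1$, and $\rho$ also denotes $\rho(y_1)$.

\subsection*{A formal Laplace transform}

Let $\mathcal N$ be the space of finite sums of series $u^\sigma\varphi(u)(\log u)^l$, where $\sigma\in\CC$, $l\in\NN$ and $\varphi$ is a power series. Let $\widehat{\mathcal N}$ be the space of finite sums of series $\xi^\sigma\varphi(1/\xi)(\log\xi)^l$. It is a vector space over $E=\CC((1/\xi))$. Define a linear map $\varphi\mapsto\widehat\varphi$ from $\mathcal N$ to $\widehat{\mathcal N}$, term by term, by
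\[u^\sigma(\log u)^l\longmapsto\frac{\partial^l}{\partial\sigma^l}\,\frac{\xi^{-\sigma-1}}{\Gamma(-\sigma)}.\]
It turns $\partial$ into multiplication by $-\xi$, and multiplication by $u$ into $d/d\xi$. If $\varphi\in\mathcal N$ has no logarithms, let $\varphi^\circ\in\CC[[u]]$ be the sum of its terms with exponent in $\NN$. Then $\widehat\varphi=0$ if and only if $\varphi=\varphi^\circ$.

For $m\in\NN$ and $0\leq t<r$, take the part of $(\rho\,\theta^m\rho)(y_i)$ that lies in $u^{t/r}\CC((u))$, transform it, and multiply by $\xi^{t/r}$. Call the result $\Lambda_m^{it}$. It lies in $E$. Let $\Lambda_m$ be the vector $(\Lambda_m^{it})_{i,t}$.

\begin{lemma}\label{Lemma:span}
Let $\mathcal V$ be a vector space over $E$ and let $F_0,F_1,\ldots\in\mathcal V$. Suppose that $\sum R_m(-\xi)F_m=0$ for every finite family of complex polynomials $R_m$ such that $\sum R_m(\theta)(\rho\,\theta^m\rho)=0$. Then there are $\lambda_{it}\in\mathcal V$ such that
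\begin{equation}\label{Eq:span}
F_m=\sum_{i,t}\Lambda_m^{it}\,\lambda_{it}\qquad\textrm{for all }m\in\NN.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the $\CC[\xi]$-module spanned by the $\Lambda_m$. Suppose that all the entries of $\sum R_m(-\xi)\Lambda_m$ have negative degree in $\xi$. Then the rational function $\sum R_m(\theta)(\rho\,\theta^m\rho)$ has no pole at any $\eta_i$. Indeed, a term $u^\sigma$ with $\sigma<0$ and $\sigma\in t/r+\ZZ$ would give a non-zero term of degree $-\sigma-1+t/r\geq0$. This function has no other poles and vanishes at infinity, so it is zero. It follows that
\begin{itemize}
\item[(a)] $\Lambda_m\mapsto F_m$ defines a $\CC[\xi]$-linear map $\mathcal P\to\mathcal V$;
\item[(b)] every non-zero element of $\mathcal P$ has an entry of non-negative degree.
\end{itemize}
Let $v_1,\dots,v_k\in\mathcal P$ satisfy $\sum\mu_jv_j=0$, where $\mu_j\in E$ and $\mu_1=1$. For any $l$, linear algebra gives a non-zero polynomial $w$ such that $w\mu_j=w_j+O(\xi^{-l})$, where $w_j$ is the polynomial part of $w\mu_j$. For large $l$, (b) gives $\sum w_jv_j=0$, and $w_1=w\neq0$. So elements of $\mathcal P$ that are independent over $\CC[\xi]$ are independent over $E$. The map in (a) therefore extends to an $E$-linear map on the whole coordinate space, which is the claim.
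\end{proof}

If the $R_m$ are as in the lemma, then $\sum R_m(Z_1+Z_2)Z_2^m$ is a quadratic relation of $\rho$. So every solution $\eps$ satisfies
\begin{equation}\label{Eq:linear}
\sum_mR_m(\partial)\big(\rho\,\eps^{(m)}+\eps\,\rho^{(m)}\big)=0.
\end{equation}

We shall split \eqref{Eq:span} according to the way in which its terms depend on $m$. The basic formula, which follows from the definition of the transform, is
\begin{equation}\label{Eq:gamma}
(-\xi)^{-m}\,\big(u^\alpha\,\partial^mu^\beta\big)^{\wedge}=\xi^{-\alpha-\beta-1}\,\frac{(-\beta)(1-\beta)\cdots(m-1-\beta)}{\Gamma(m-\alpha-\beta)}.
\end{equation}
Let $\mathcal G$ be the complex vector space of functions of $z$ spanned by the polynomials, by the functions
\[\frac{\Gamma(z-\beta)}{\Gamma(-\beta)\,\Gamma(z-\alpha-\beta)},\qquad\alpha\in\CC,\quad\beta\in\CC\setminus\NN,\]
and by the derivatives of all orders of the latter with respect to $\alpha$ and $\beta$. The elements of $\mathcal G$ are meromorphic on $\CC$ and have no pole in $\NN$. By Stirling's formula they have polynomial growth on a right half-plane.

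Call a complex sequence {\em smooth} if it is $(\Phi(m))_{m\in\NN}$ for some $\Phi\in\mathcal G$, and {\em finite} if it is eventually zero. By Theorem \ref{Th:Carlson}, a sequence that is both smooth and finite is zero. We use the same words for a sequence of series, provided that all its members are supported on the support of one fixed series and that the property holds for each coefficient. Both properties are preserved under multiplication by a fixed series. If a sequence is the sum of a smooth sequence and a finite one, the latter is uniquely determined. We call it the {\em finite part}.

The sequence \eqref{Eq:gamma} is finite if $\beta\in\NN$ and smooth otherwise. So, if $\varphi,\chi\in\mathcal N$ have no logarithms, the finite part of $(-\xi)^{-m}(\varphi\chi^{(m)})^\wedge$ is obtained by replacing $\chi$ with $\chi^\circ$. In particular, the finite part of $(-\xi)^{-m}\Lambda_m^{it}$ is zero for $t=0$, and for $t>0$ it is
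\begin{equation}\label{Eq:finite}
(-\xi)^{-m}\,\xi^{t/r}\big(\rho_{it}B_i^{(m)}\big)^\wedge.
\end{equation}

\subsection*{The solutions of $L$}

In the next proof a differential module is viewed as a vector space over $E$, as in the local Fourier transform of \cite{BE}.

\begin{lemma}\label{Lemma:irregular}
There is no solution $\eps=\exp(P)u^\sigma\varphi$ with $0\neq P\in u^{-1/k}\CC[u^{-1/k}]$ and $0\neq\varphi\in\CC((u^{1/k}))$.
\end{lemma}
\begin{proof}
We may assume that $r$ divides $k$. Let $\mathcal V=\eps\cdot\CC((u^{1/k}))$. The order and the coefficients of an element $\eps\chi$ are, by definition, those of $\chi$. The order of the series $\eps'/\eps$ is $-1-\delta$ for some $\delta>0$. So $\partial$ is a bijection of $\mathcal V$ that lowers the order by exactly $1+\delta$. Letting $\xi$ act as $-\partial$ makes $\mathcal V$ a vector space over $E$. A smooth or finite sequence in $E$, applied to a fixed element of $\mathcal V$, gives a sequence of the same kind.

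By \eqref{Eq:linear} and Lemma \ref{Lemma:span}, \eqref{Eq:span} holds for $F_m=\rho\eps^{(m)}+\eps\rho^{(m)}$. The sequence $\partial^{-m}(\eps\rho^{(m)})$ is finite, since its $m$-th member has order $1/r-1+\delta m$. The sequence
\[\partial^{-m}\big(\rho\eps^{(m)}\big)=\sum_{j\geq0}(-1)^j\binom mj\partial^{-j}\big(\eps\rho^{(j)}\big)\]
is smooth, since each of its coefficients is a polynomial in $m$. Multiply \eqref{Eq:span} by $(-\xi)^{-m}$ and compare finite parts. By \eqref{Eq:finite},
\[\eps\rho^{(m)}=\sum_{i,\ t>0}\xi^{t/r}\big(\rho_{it}B_i^{(m)}\big)^\wedge\lambda_{it}.\]
The scalars on the right have degree in $\xi$ bounded above independently of $m$, so the order of the right-hand side is bounded below. The order of the left-hand side is $1/r-1-m$, a contradiction.
\end{proof}

\begin{lemma}\label{Lemma:logfree}
Every solution $\eps\in\mathcal N$ without logarithms lies in $\CC[\theta]\rho$. Moreover $L\neq0$.
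\end{lemma}
\begin{proof}
Apply Lemma \ref{Lemma:span} to $F_m=(\rho\eps^{(m)}+\eps\rho^{(m)})^\wedge$, where $\mathcal V$ is the space of series in $\widehat{\mathcal N}$ without logarithms. Compare finite parts as before, and absorb the factors $\xi^{t/r}$ in the $\lambda_{it}$. We get
\begin{equation}\label{Eq:parts}
\big(\rho\,(\eps^\circ)^{(m)}\big)^\wedge+\big(\eps B_1^{(m)}\big)^\wedge=\sum_{i,\ t>0}\lambda_{it}\,\big(\rho_{it}B_i^{(m)}\big)^\wedge.
\end{equation}
Let $v$ be a new variable. For $\varphi\in\mathcal N$ without logarithms and $G\in\CC[[u]]$, Taylor's formula gives
\[\sum_m\big(\varphi\,G^{(m)}\big)^\wedge\,\frac{v^m}{m!}=\sum_j\frac{\widehat\varphi^{\,(j)}(\xi)}{j!}\,G^{(j)}(v)=:\widehat\varphi(\xi+\partial)\,G.\]
This is a series in $\xi$ whose coefficients lie in $\CC[\partial]G$, where $G$ and $\partial$ now refer to the variable $v$. So \eqref{Eq:parts} becomes
\[\widehat\rho(\xi+\partial)\,\eps^\circ+\widehat\eps(\xi+\partial)\,B_1=\sum_{i,\ t>0}\lambda_{it}(\xi)\,\widehat\rho_{it}(\xi+\partial)\,B_i.\]
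The leading monomial of $\widehat\rho$ is $\xi^{-1/r}$. Comparing its coefficients, we find that $\eps^\circ=\sum_iP_i(\partial)B_i$ for some polynomials $P_i$. By Lemma \ref{Lemma:independent} we may now take the components along $B_1$ and replace $\partial$ with an indeterminate $Z$:
\begin{equation}\label{Eq:shift}
\widehat\rho(\xi+Z)\,P_1(Z)+\widehat\eps(\xi+Z)=\sum_{t>0}\lambda_{1t}(\xi)\,\widehat\rho_{1t}(\xi+Z).
\end{equation}
For large $k$, the operator $(\partial_\xi-\partial_Z)^k$ kills the left-hand side. Hence
\[\sum_{t>0}\lambda_{1t}^{(k)}(\xi)\,\widehat\rho_{1t}(\xi+Z)=0.\]
Each $\widehat\rho_{1t}$ is a non-zero element of $\xi^{-t/r}E$, so it is invertible. If $r=2$ we get $\lambda_{11}^{(k)}=0$. If $r=3$, divide by $\widehat\rho_{11}(\xi+Z)$, differentiate with respect to $Z$ and put $Z=0$. This gives $\lambda_{12}^{(k)}\cdot(\widehat\rho_{12}/\widehat\rho_{11})'=0$. The second factor is a non-zero element of $\xi^{-1/3}E$, so $\lambda_{12}^{(k)}=0$, and then $\lambda_{11}^{(k)}=0$.

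In both cases the $\lambda_{1t}$ are polynomials. Putting $Z=0$ in \eqref{Eq:shift} gives $\widehat\eps=\sum_{t>0}(\lambda_{1t}-P_1(0))\widehat\rho_{1t}$, so $\eps-\eps^\circ$ lies in $\sum_t\CC[\partial]\rho_{1t}$. Together with the expression for $\eps^\circ$, this shows that
\[\eps=\sum_{z\in\mathcal Z}\big(P_z(\theta)\rho\big)(z)\]
for some polynomials $P_z$. In particular $u^e$ is not a solution, and so $L\neq0$.

Write $L=\sum_jA_j(Y)\theta^j$. Then
\[0=L\eps=\sum_{z\in\mathcal Z}\ \sum_jA_j(y_1)\,\big(\theta^jP_z(\theta)\rho\big)(z).\]
By Lemma \ref{Lemma:independent}, the elements of $\mathcal Z$ can be treated here as independent variables. If $z\neq y_1$ and $P_z\neq0$, the inner sum has a pole at $z=\eta_1$, and no other summand involves $z$. This is impossible. Hence $\eps\in\CC[\theta]\rho$.
\end{proof}

\begin{lemma}\label{Lemma:log}
There is no solution $\eps=\varphi\log u+\chi$ in which $\varphi,\chi\in\mathcal N$ have no logarithms and $\varphi\neq0$.
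\end{lemma}
\begin{proof}
If there is one, $\varphi$ is a solution too. By Lemma \ref{Lemma:logfree}, $\varphi=P(\partial)\rho$ with $P\neq0$. So $\varphi^\circ=P(\partial)B_1$, which is non-zero by Lemma \ref{Lemma:independent}. Let $k_0$ be its order.

Lemma \ref{Lemma:span} gives \eqref{Eq:span} for $F_m=(\rho\eps^{(m)}+\eps\rho^{(m)})^\wedge$ and $\mathcal V=\widehat{\mathcal N}$. Hence each coefficient of $(-\xi)^{-m}F_m$ agrees, for large $m$, with an element of $\mathcal G$.

Now expand $(-\xi)^{-m}F_m$ using \eqref{Eq:gamma} and its derivatives with respect to $\alpha$ and $\beta$. Each coefficient receives finitely many contributions. They are all smooth or finite, except those that come from a product $u^\alpha\,\partial^m(u^k\log u)$, where $u^\alpha$ occurs in $\rho$ and $u^k$ occurs in $\varphi^\circ$. For $m>k$ such a product contributes a non-zero constant times
\[\xi^{-\alpha-k-1}\,\frac{\Gamma(m-k)}{\Gamma(m-\alpha-k)}.\]
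Exactly one of these contributes to the coefficient of $\xi^{-1/r-k_0}$, namely the one with $\alpha=1/r-1$ and $k=k_0$. So $\Gamma(z-k_0)/\Gamma(z-k_0+1-1/r)$ agrees with an element of $\mathcal G$ at all large integers. By Theorem \ref{Th:Carlson} it belongs to $\mathcal G$. But it has a pole at $k_0\in\NN$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:rigid}]
By Lemma \ref{Lemma:logfree}, $L\neq0$. Let $n$ be its order, and take $n$ independent solutions as in Theorem \ref{Th:HT}. Formal differentiation with respect to $\log u$ maps solutions to solutions. So none of them has an exponential factor, by Lemma \ref{Lemma:irregular}, and none involves a logarithm, by Lemma \ref{Lemma:log}. By Lemma \ref{Lemma:logfree} they all come from rational functions in $\CC[\theta]\rho$, and these lie in $\CC[[T]]$.

Taking linear combinations, we obtain $n$ solutions in $\CC[[T]]$ with distinct orders. These orders are roots of the indicial polynomial of $L$ at $T=0$. That polynomial is non-zero and has degree at most $n$, so all its roots lie in $\NN$. The exponent $\nu$ is one of its roots.
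\end{proof}

\section{Large $d_1$}\label{Sec:Large}

\begin{proposition}\label{Prop:large}
There is an absolute constant $C\geq1$ such that every flock ovoid of $Q^+(5,p)$, $p$ prime, has $d_1\leq C$ or $d_1>p/C$.
\end{proposition}
\begin{proof}
Suppose not. Then for each integer $k\geq6$ there are a prime $p$ and a flock ovoid of $Q^+(5,p)$ with $k<d_1\leq p/k$. Proposition \ref{Prop:gap} attaches to it $a,b,e,\rho,M,N$, which all depend on $k$. As $k\to\infty$, the numbers $e$, $p/e$ and $N$ tend to infinity.

Fix a non-principal ultrafilter on the set of indices $k$. ``Almost all'' will refer to it. The ultraproduct of the fields $\fp$ is a field of characteristic zero. Let $a^*,b^*,e^*,\nu$ be the classes of $a,b,e,N$ in this field, and for $l\in\NN$ let $\eps_l$ be the class of $\rho_{N+l}$. These elements generate a countable subfield, which we embed in $\CC$. We have
\[a^*b^*\big((a^*)^2-4b^*\big)\neq0,\qquad\eps_0\neq0.\]
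For fixed integers $i>0$ and $j$ we have $0<ie-j<p$ for large $k$, so $e^*\notin\QQ$. For fixed $j\in\NN$ we have $0<N-j<p$ for large $k$, so
\[\nu\notin\NN.\]
Let $\rho^*$ be defined by \eqref{Eq:data} from $a^*,b^*,e^*$. For fixed $j$, \eqref{Eq:Lagrange} is a polynomial in $a,b,e$ with rational coefficients. Hence $\rho_j^*$ is the class of $\rho_j$.

The quadratic relations of $\rho^*$ are defined by linear equations over $\QQ(a^*,b^*,e^*)$, so they are spanned by those with coefficients in that field. Let $R^*$ be one of these, and represent it by a sequence of polynomials $R\in\fp[Z_1,Z_2]$ of bounded degree. After multiplication by a power of $\kappa$, the condition $R[\rho,\rho]=0$ is a finite system of polynomial equations over $\ZZ$ in $a,b,e$ and the coefficients of $R$. So it holds for almost all $k$.

Fix $l\in\NN$, and take such a $k$ with $N>l$. The coefficient of $T^{N+l}$ in $R[\rho,\rho]$ is
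\[\sum_{i+j=N+l}R(i,j)\,\rho_i\rho_j=0.\]
Consider a term with $\rho_i\rho_j\neq0$. The indices are not both at least $N$, since $l<N$. They are not both less than $N$, since then $i+j\leq2M<N$. So exactly one of them is at most $l$, and
\[\sum_{i=0}^l\big(R(i,N+l-i)+R(N+l-i,i)\big)\,\rho_i\,\rho_{N+l-i}=0.\]
Passing to the ultraproduct, we obtain
\[\sum_{i=0}^l\big(R^*(i,\nu+l-i)+R^*(\nu+l-i,i)\big)\,\rho^*_i\,\eps_{l-i}=0\qquad\textrm{for all }l\in\NN.\]
This says that $\eps=T^\nu\sum\eps_lT^l$ satisfies $L_{R^*}\eps=0$. Theorem \ref{Th:rigid} now gives $\nu\in\NN$, a contradiction.
\end{proof}

It remains to combine the two ranges.

\begin{proof}[Proof of the Main Theorem]
Let $C$ be as in Proposition \ref{Prop:large} and put $c=1/(16C^2)$. Suppose that $q=p$ and $d_1\leq cp$. Since $d_1\geq1$, we have $p\geq16C^2$. Proposition \ref{Prop:large} gives $d_1\leq C$, and Proposition \ref{Prop:degrees} gives $d:=\max\{d_1,d_2\}<2C$. So $p>4d^2$, and Proposition \ref{Prop:small} applies.

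If $q=p^\ell$ with $\ell>1$ and $d\leq cp$, then $p>2d$ and $q\geq p^2>4d^2$. Again Proposition \ref{Prop:small} applies.
\end{proof}

\end{document}
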